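\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Js}{J^{\mathrm{s}}}
\newcommand{\Jt}{J^{\mathrm{tr}}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complete asymptotics and quantized injection current\\ for Bloch electrons with Weyl nodes}
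\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the current of Bloch electrons in a weak uniform electric field, in the semiclassical scaling in which Lu, Yang and Zhou gave an expansion with error $o(\eps^3)$. We prove an expansion to all orders, for all positive times and with no assumption on the band structure. It holds for finite-band models in any smooth field, and for periodic Schr\"odinger operators in a smoothly switched field. For an abruptly switched Schr\"odinger operator there is in addition a transient, which we estimate and which in general has no such expansion. When the crossings are Weyl nodes, we determine the form of the series and compute its leading terms. We also derive the quantized circular photogalvanic effect from the dynamics. The limits of low frequency, weak field and long time can be taken jointly, and we find the exact law by which quantization is lost at the Rabi time.
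\end{abstract}

\noindent\textbf{Key words.} Semiclassical analysis, Bloch electrons, Weyl nodes, photogalvanic effect.

\noindent\textbf{AMS subject classifications.} 81Q20, 35B40, 35C20.

\section{Introduction}

This paper is about the current that a weak, spatially uniform electric field drives in a crystal whose energy bands touch. If the occupied band is isolated, adiabatic perturbation theory gives the response to every order \cite{Nen,Teu}. At a band crossing the terms of the adiabatic series cease to be integrable over the Brillouin zone, and interband transitions contribute. In three dimensions the generic crossing is a conical contact of two bands, called a Weyl node.

There are few rigorous results on transport at such points. Giuliani, Mastropietro and Porta \cite{GMP} proved the universality of the chiral anomaly in interacting lattice models. Canc\`es, Fermanian Kammerer, Levitt and Siraj-Dine \cite{CFLS} studied the current after a constant field is turned on. They treat the Dirac points of two-dimensional semimetals in linear response.

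We consider independent electrons governed by
\begin{equation}\label{eq:S}
\ii\eps\partial_t\psi=\Bigl(-\frac{\eps^2}{2}\Delta+V\bigl(\frac x\eps\bigr)-\eps E(t)\cdot x\Bigr)\psi,\qquad x\in\R^3,\quad t>0,
\end{equation}
with $V$ periodic, together with the finite-band analogues of this equation. The closest earlier work is that of Lu, Yang and Zhou \cite{LYZ}. Their main theorem expands the current $J(t)$ on some time interval with error $o(\eps^3)$. It exhibits a contribution of size $\eps^3\log\eps$ from the Weyl nodes, described by a rescaled limit system. It assumes uniform gaps between all other pairs of bands and a nondegeneracy condition on critical points.

One motivation of \cite{LYZ} is the prediction of de Juan, Grushin, Morimoto and Moore \cite{dJ}, based on the second-order response formula of \cite{SS}. According to it, circularly polarized light injects current at a rate which is a universal constant times the charge of the active nodes. A derivation of this effect from the initial value problem is left open in \cite{LYZ}, and we know of none elsewhere.

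Our results can be summarized as follows. We write $J=\Js+\Jt$, where the transient $\Jt$ is caused by switching the field on and is $O(\eps^\infty)$ if this is done smoothly.
\begin{itemize}
\item For every band structure, $\Js$ has a complete expansion in rational powers of $\eps$ and powers of $\log\eps$. In finite-band models so does $J$, once finitely many factors $e^{\ii\nu t/\eps}$ are allowed (Theorem \ref{thm:general}). The last statement is false for \eqref{eq:S} (Proposition \ref{prop:mathieu}).
\item If the occupied band has only Weyl nodes, then
\[
\Js(t)\sim\sum_{n\ge0}\eps^nJ^{(n)}(t)+\log\frac1\eps\sum_{n\ge3}\eps^nL^{(n)}(t),
\]
with explicit terms up to order three. In nondegenerate finite-band models the next term of $J$ is an explicit oscillation of size $\eps^{7/2}$ (Theorem \ref{thm:weyl}).
\item In a monochromatic field $\delta E$, the normalized mean injection rate up to time $t$ equals the quantized value up to $O(\eps+t^{-1}\log(2+t)+\delta^2t^2)$. For $\delta t$ of order one it follows an explicit Bessel law (Theorem \ref{thm:cpge}).
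\end{itemize}

The main new step for the first result is to write the effective propagator as a Fourier integral over the times spent in each band. After a resolution of singularities which diagonalizes the bands \cite{KP,PR}, the current becomes a classical oscillatory integral with analytic phase. This representation is analogous to the joint density of the local times of a Markov chain \cite{BHK}. Near a Weyl node we use the limit system and the expansion parameter $\eps/\text{gap}$ of \cite{LYZ}, together with a special case of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}. The coefficient $L^{(3)}$ is the logarithmic polarizability familiar in physics; see \cite{RL,VDM} for the response of Weyl fermions to a switched field. The saturation of photocurrents in strong fields is also known in physics \cite{LIG,MPMS}.

Section \ref{sec:prelim} sets up the problem and Section \ref{sec:eff} reduces it to finitely many bands. The results are stated in Section \ref{sec:main} and proved in Sections \ref{sec:multi}--\ref{sec:inj}. The appendices contain two lemmas on integrals and the counterexample.

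\section{Preliminaries}\label{sec:prelim}

\subsection{Bloch decomposition}
Let $\Gamma$ be the unit cell and $\Gamma^*$ the Brillouin zone, regarded as a torus. We treat two kinds of Bloch Hamiltonians $H(p)$, each acting in a Hilbert space $\mathcal H$ with a fixed domain $\mathcal D$.
\begin{itemize}
\item[(S)] $H(p)=\frac12(-\ii\nabla_z+p)^2+V(z)$ with $V$ real, bounded and periodic, $\mathcal H=L^2(\Gamma)$ and $\mathcal D=H^2_{\rm per}(\Gamma)$.
\item[(F)] $H(p)$ is a periodic real analytic Hermitian matrix, and $\mathcal D=\mathcal H$ has finite dimension.
\end{itemize}
Let $E\in C^\infty(\R;\R^3)$, and put
\[
v(p)=\nabla_pH(p),\qquad a(t)=\int_0^tE(s)\,ds,\qquad k=p+\eps a(t).
\]
In \eqref{eq:S} set $z=x/\eps$, remove the factor $e^{\ii\eps a(t)\cdot z}$ and apply the Bloch transform. The fibers decouple, and the propagator in the fiber $p$ solves
\begin{equation}\label{eq:U}
\ii\eps\dot U=H(k)U,\qquad U(0)=1.
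\end{equation}
In case (F) we take \eqref{eq:U} as the definition of the model. Solutions satisfy $\frac d{dt}\langle u,H(k)u\rangle=\eps E\cdot\langle u,v(k)u\rangle$. In case (S), Gronwall's inequality therefore bounds $U(t)$ on $H^1_{\rm per}$, uniformly as long as $\eps\int_0^t|E|$ stays bounded.

\subsection{The current}
Order the eigenvalues of $H(p)$ increasingly and fix one of them. Call it $\lambda_0(p)$, whether or not it is the lowest, and let $P(p)$ be its eigenprojection. For a real $c\in C^\infty(\Gamma^*)$ the current is
\begin{equation}\label{eq:J}
J(t)=\int_{\Gamma^*}c(p)\Tr\bigl(v(k)\,U(t)P(p)U(t)^*\bigr)\,dp .
\end{equation}
Suppose that $\lambda_0$ is simple almost everywhere, with normalized eigenvector $\Psi_0$. If the initial wave function has Bloch transform $\hat\psi(p)\Psi_0(p)$ and $c=|\hat\psi|^2$, then \eqref{eq:J} is the current $-\ii\eps\int\bar\psi\nabla\psi\,dx$ of \cite{LYZ}. The current of the \emph{Fermi sea} at level $\mu$ is obtained by replacing $cP$ with $1_{(-\infty,\mu]}(H(p))$.

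Throughout, $\N=\{0,1,\dots\}$, and $m\in\N\cup\{\infty\}$ is the order of vanishing of $E$ at $t=0$. Thus $m=0$ is abrupt switching and $m=\infty$ is smooth switching. Smoothness in a small parameter $h$ always includes $h=0$. A function is \emph{flat} if all its derivatives are $O(h^\infty)$. The sign $\sim$ means that, for every $N$, the terms with a power of $\eps$ at most $N$ leave an error $o(\eps^N)$, uniformly for $t$ in compact subsets of $(0,\infty)$.

\section{Weyl nodes and effective Hamiltonian}\label{sec:eff}

\subsection{Weyl nodes}
Fix $p_*$. For $p$ near $p_*$ let $\Pi(p)$ be the spectral projection of the $M$ eigenvalues that issue from $\lambda_0(p_*)$. Choose unitary maps $\Phi_0(p):\C^M\to\Ran\Pi(p)$, analytic in $p$, and put
\[
H^e=\Phi_0^*H\Phi_0,\qquad P^e=\Phi_0^*P\Phi_0 .
\]
Since $H^e(p_*)$ is scalar, $\nabla H^e=\Phi_0^*v\Phi_0$ at $p_*$.

If $M=2$, write $H^e=\bar\lambda(p)+\frac12d(p)\cdot\sigma$ with the Pauli matrices $\sigma$. We call $p_*=p_j$ a \emph{Weyl node} if the Jacobian matrix $W_j$ of $d$ at $p_j$ is invertible. Let $\varsigma_j=1$ if $\lambda_0$ is the lower of the two bands and $\varsigma_j=-1$ otherwise. Near $p_j$ we use the coordinates $d(p)=r\omega$ with $\omega\in\Sph$. Then
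\begin{equation}\label{eq:polar}
\lambda_0=\bar\lambda-\tfrac12\varsigma_jr,\qquad P^e=\tfrac12(1-\varsigma_j\,\omega\cdot\sigma).
\end{equation}
We denote by $g(p)$ the distance from $\lambda_0(p)$ to the other eigenvalues, so that $g=r$ near $p_j$.

\subsection{Effective Hamiltonian}
The next lemma is a form of superadiabatic decoupling \cite{Nen,Teu}. We include the proof because we need smoothness in parameters.

\begin{lemma}\label{lem:red}
Let $K=K_0(y)+hB(t,y,h)$ be self-adjoint and smooth with values in $\mathcal L(\mathcal D,\mathcal H)$. Let $\Pi(y)$ be the spectral projection of an isolated group of $M$ eigenvalues of $K_0(y)$, and let $\Phi_0(y):\C^M\to\Ran\Pi(y)$ be smooth and unitary. There is a smooth $X=\Pi^\perp X\Pi=O(h)$, with values in $\mathcal L(\mathcal H,\mathcal D)$, such that the isometry and the Hermitian matrix
\[
\Phi=(\Pi+X)(1+X^*X)^{-1/2}\Phi_0,\qquad K^e=\Phi^*(K\Phi-\ii h\dot\Phi)=\Phi_0^*K\Phi_0+O(h^2)
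\]
have a flat residual $\mathcal R=\ii h\dot\Phi-K\Phi+\Phi K^e$. If $B=O(t^{m+1})$, then $X|_{t=0}=O(h^{m+2})$.
\end{lemma}

\begin{proof}
On operators of the form $\Pi^\perp X\Pi$, the map $\mathcal SX=[K_0,X]$ has the inverse
\[
\mathcal S^{-1}Y=\frac1{2\pi\ii}\oint(K_0-z)^{-1}Y(z-K_0)^{-1}dz,
\]
where the contour encloses the group. The inverse is smooth in $y$ and takes values in $\mathcal L(\mathcal H,\mathcal D)$. Hence
\begin{equation}\label{eq:ric}
\ii h\dot X=\mathcal SX+h(\Pi^\perp-X)B(\Pi+X)
\end{equation}
has a unique formal solution $\sum_{n\ge1}h^nX_n$. By Borel's lemma there is a smooth $X$ with this Taylor series. If $B=O(t^{m+1})$, the recursion gives $X_n=O(t^{m+2-n})$ for $n\le m+1$.

Equation \eqref{eq:ric} reads $(\Pi^\perp-X)(\ii h\partial_t-K)(\Pi+X)=0$, and $1=(\Pi+X)+(\Pi^\perp-X)$. So $\ii h\dot\Phi-K\Phi$ takes values in $\Ran\Phi$ up to a flat term, and $\mathcal R=(1-\Phi\Phi^*)(\ii h\dot\Phi-K\Phi)$ is flat. The matrix $K^e$ is Hermitian because $\Phi^*\Phi=1$. Its expansion follows from $\Pi X=0$.
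\end{proof}

Let $U$ and $U^e$ be the propagators of $K/h$ and $K^e/h$, and let $\ii h\dot u=Ku$. Then
\begin{equation}\label{eq:inter}
(\ii h\partial_t-K)\Phi U^e=\mathcal RU^e,\qquad(\ii h\partial_t-K^e)\Phi^*u=-\mathcal R^*u .
\end{equation}
The operators $X$, $\Phi\Phi^*$ and $\Phi(t)U^e(t)\Phi(0)^*$ do not depend on the frame $\Phi_0$, so local frames suffice.

\begin{corollary}\label{cor:split}
Let $\dim\mathcal H<\infty$, and divide the spectrum of $K_0$ into isolated groups, with isometries $\Phi^n$ and effective propagators $U^e_n$. Then
\[
U(t)=\sum_n\Phi^n(t)U_n^e(t)\Phi^n(0)^*
\]
up to a flat term. If the group $n$ is a simple eigenvalue $\lambda$, then $e^{\ii t\lambda/h}U_n^e$ is smooth.
\end{corollary}

\begin{proof}
For $n\ne l$ and $Z=(\Phi^n)^*\Phi^l$, the expression $\ii h\dot Z-K_n^eZ+ZK_l^e$ is flat. The spectra of $K^e_n$ and $K^e_l$ are disjoint at $h=0$, so the Taylor coefficients of $Z$ vanish one after another. Thus $\sum_n\Phi^n(\Phi^n)^*-1$ is flat. Now use \eqref{eq:inter} and Duhamel's formula, noting that each derivative of a propagator is bounded by a power of $1/h$. The last claim holds because $K_n^e$ is then a smooth scalar equal to $\lambda$ at $h=0$.
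\end{proof}

We now take $K=H(k)$, $y=p$ and $h=\eps$. Where $\lambda_0(p)$ is simple, $\Pi^\eps=\Phi\Phi^*$ is a smooth family of projections such that
\begin{equation}\label{eq:super}
\Pi^0=P(p),\qquad \ii\eps\dot\Pi^\eps-[H(k),\Pi^\eps]\ \text{ is flat}.
\end{equation}
These properties determine its Taylor series. Indeed, at each order the differential equation fixes the off-diagonal blocks and $(\Pi^\eps)^2=\Pi^\eps$ fixes the diagonal blocks. Let $j_n(t,p)$ be the Taylor coefficients of $\Tr(v(k)\Pi^\eps)$. They are polynomials in $a(t),E(t),E'(t),\dots$.

Let $R=(H-\lambda_0)^{-1}(1-P)$, and define the $3\times3$ matrices
\[
\mathcal B_{il}=2\Im\Tr(Pv_iR^2v_l),\qquad\mathcal Q_{il}=2\Re\Tr(Pv_iR^3v_l).
\]
The first is the Berry curvature. Put $P_2=-\ii R^2(E\cdot v)P+\text{adjoint}$ and $P_3=R^3(E'\cdot v)P+\text{adjoint}$. From $\nabla P=-RvP-PvR$ we get $[H,P_2]=\ii E\cdot\nabla P$ and $[H,P_3]=\ii\partial_tP_2$. Hence $\Pi^\eps=(P+\eps^2P_2+\eps^3P_3)(k)+O(\eps^4)$, and
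\begin{equation}\label{eq:outer}
\Tr(v(k)\Pi^\eps)=\nabla\lambda_0(k)+\eps^2\mathcal B(k)E+\eps^3\mathcal Q(k)E'+O(\eps^4).
\end{equation}

\subsection{The slow part and the transient}\label{sec:split}
Take a finite partition of unity $\sum\chi=1$ on $\operatorname{supp}c$. Each $\chi$ is supported in a small patch around a point $p_*$, and on this patch we use the group that issues from $\lambda_0(p_*)$. For maps from $\C^M$ we write $\langle u,u'\rangle=\Tr u^*u'$. Put
\[
f=U^eP^e,\qquad u^\perp=U\,(\Phi_0-\Phi(0))P^e,
\]
and define
\begin{equation}\label{eq:Js}
\Js=\sum_\chi\int\chi c\,j^{\rm s}\,dp,\qquad j^{\rm s}=\langle\Phi f,v(k)\Phi f\rangle,\qquad\Jt=J-\Js .
\end{equation}
By \eqref{eq:inter}, $U\Phi_0P^e=\Phi f+u^\perp+O(t\|\mathcal R\|_\infty/\eps)$. All three maps stay bounded after $v(k)$ is applied. Therefore
\begin{equation}\label{eq:Jt}
\Jt=\sum_\chi\int\chi c\,\bigl(2\Re\langle u^\perp,v(k)\Phi f\rangle+\langle u^\perp,v(k)u^\perp\rangle\bigr)dp+O(t\|\mathcal R\|_\infty/\eps).
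\end{equation}
Since $\Phi(0)^*\Phi_0=1+O(\|X(0)\|^2)$, we also have
\begin{equation}\label{eq:uperp}
\|u^\perp\|+\|v(k)u^\perp\|\le C\|X(0)\|,\qquad\|\Phi^*u^\perp\|\le C\|X(0)\|^2+Ct\|\mathcal R\|_\infty/\eps .
\end{equation}

\begin{lemma}\label{lem:tr}
On bounded time intervals $\Jt=O(\eps^{m+2})$. For $\varphi\in C_c^\infty(0,\infty)$ we have $\int\varphi\Jt dt=O(\eps^{2m+4})$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:Jt}, \eqref{eq:uperp} and $X(0)=O(\eps^{m+2})$. For the second, let $Y(t,p,\eps):\C^M\to\mathcal H$ be smooth with compact support in $t$. Solve $H(p)Z-ZH^e=\Pi^\perp Y$ by means of $\mathcal S^{-1}$, and define $Y_1$ by
\[
\eps Y_1=Y-\Phi\Phi_0^*Y+(\ii\eps\dot Z-KZ+ZK^e).
\]
The right side vanishes at $\eps=0$, so $Y_1$ is smooth. Since $\langle u^\perp,(\ii\eps\dot Z-KZ+ZK^e)f\rangle=\ii\eps\frac d{dt}\langle u^\perp,Zf\rangle$, we obtain
\begin{equation}\label{eq:ibp}
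\int\langle u^\perp,Yf\rangle\,dt=\eps\int\langle u^\perp,Y_1f\rangle\,dt+\int\langle\Phi^*u^\perp,\Phi_0^*Yf\rangle\,dt .
\end{equation}
Start from a component of $\varphi\,v(k)\Phi$, iterate, and use \eqref{eq:uperp}.
\end{proof}

\section{Main results}\label{sec:main}

The first result needs no assumption on the bands.

\begin{theorem}\label{thm:general}
Consider any band, or any Fermi sea, of a model of type {\rm(S)} or {\rm(F)}. There is an integer $\ell\ge1$ such that the following expansions hold, with coefficients smooth in $t>0$.
\begin{itemize}
\item[(a)] We have $J=\Js+\Jt$, where $\Jt$ obeys the bounds of Lemma \ref{lem:tr} and
\begin{equation}\label{eq:gen}
\Js(t)\sim\sum_{\alpha\in\N/\ell}\ \sum_{l=0}^{\ell}\eps^\alpha(\log\eps)^lJ_{\alpha l}(t).
\end{equation}
In particular, if $m=\infty$ then $J$ itself has the expansion \eqref{eq:gen}.
\item[(b)] In case {\rm(F)} there is a finite set $\mathcal N\subset\R$ such that, for every $m$,
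\begin{equation}\label{eq:genF}
J(t)\sim\sum_{\nu\in\mathcal N}e^{\ii\nu t/\eps}\sum_{\alpha\in\N/\ell}\ \sum_{l=0}^{\ell}\eps^\alpha(\log\eps)^lJ_{\nu\alpha l}(t).
\end{equation}
\end{itemize}
\end{theorem}

Part (b) does not extend to case (S), even for an isolated band.

\begin{proposition}\label{prop:mathieu}
Let $V(z)=\cos z_1$ with lattice $2\pi\mathbb Z^3$, let $\lambda_0$ be the lowest band, and let $E=(1,0,0)$. Fix a nonzero $\varphi\ge0$ in $C_c^\infty(0,\infty)$. There is a smooth $c\ge0$, supported where $\lambda_0$ is simple, such that for infinitely many $\nu>0$ the integral $\int\varphi(t)e^{\ii\nu t/\eps}J(t)\,dt$ is not $O(\eps^3)$. Hence \eqref{eq:genF} fails and $\Jt$ is not $O(\eps^3)$.
\end{proposition}

For explicit formulas we specialize to Weyl nodes.

\begin{assumption}\label{as:W}
At each point of $\operatorname{supp}c$, the eigenvalue $\lambda_0$ is simple or has a Weyl node.
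\end{assumption}

The nodes $p_j$ in $\operatorname{supp}c$ are then finite in number. Nothing is required of the crossings among other bands. The next assumption is used only in Theorem \ref{thm:weyl}(c).

\begin{assumption}\label{as:M}
The model is of type (F). On $\operatorname{supp}c$ all eigenvalues are simple, except for $\lambda_0(p_j)$ at the nodes. For every other band $\lambda_n$, the function $\lambda_{n0}=\lambda_n-\lambda_0$ has only nondegenerate critical points in $\operatorname{supp}c\setminus\{p_j\}$, and $|\nabla\lambda_{n0}|$ has a positive lower bound near the nodes.
\end{assumption}

The limit system of \cite{LYZ} can be written without singular coefficients. Given a smooth field $F(t)$, let the unit vector $\n(t,q)$ solve
\begin{equation}\label{eq:bloch}
\dot\n=\kappa\times\n,\qquad\kappa=q+\int_0^tF(s)\,ds,\qquad\n(0)=q/|q| .
\end{equation}
With $\hat\kappa=\kappa/|\kappa|$, define the renormalized current of a node by
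\begin{equation}\label{eq:node}
\mathcal J[F](t)=\lim_{\eta\downarrow0}\frac12\int_{\R^3}e^{-\eta|q|}\Bigl(\hat\kappa-\n-\frac{\kappa\times F}{|\kappa|^3}-1_{|\kappa|>1}\frac{F'-(\hat\kappa\cdot F')\hat\kappa}{|\kappa|^3}\Bigr)dq .
\end{equation}
It contains no material parameter. We also put
\begin{equation}\label{eq:fp}
G_j=\varsigma_j\,c(p_j)\frac{W_j^T}{|\det W_j|},\qquad\Lambda=\frac{4\pi}3\sum_jG_jW_j,\qquad\mathcal Q_{\rm fp}=\lim_{\eta\downarrow0}\Bigl(\int_{g>\eta}c\,\mathcal Q\,dp-\Lambda\log\frac1\eta\Bigr).
\end{equation}

\begin{theorem}\label{thm:weyl}
Suppose that Assumption \ref{as:W} holds.
\begin{itemize}
\item[(a)] The expansion \eqref{eq:gen} takes the form
\begin{equation}\label{eq:weyl}
\Js(t)\sim\sum_{n\ge0}\eps^nJ^{(n)}(t)+\log\frac1\eps\sum_{n\ge3}\eps^nL^{(n)}(t).
\end{equation}
For $n<2m+4$, $L^{(n)}$ is the coefficient of $\log(1/\eta)$ in the expansion of $\int_{g>\eta}c\,j_n\,dp$ as $\eta\downarrow0$. In particular it is a polynomial in $a(t),E(t),E'(t),\dots$.
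\item[(b)] The limits \eqref{eq:node} (for $t>0$) and \eqref{eq:fp} exist. With integrals over $\Gamma^*$,
\begin{align*}
J^{(0)}&=\int c\,\nabla\lambda_0,\qquad J^{(1)}=-\int(a\cdot\nabla c)\nabla\lambda_0,\\
J^{(2)}&=\frac12\int\bigl((a\cdot\nabla)^2c\bigr)\nabla\lambda_0+\int c\,\mathcal BE,\qquad L^{(3)}=\Lambda E',\\
J^{(3)}&=-\frac16\int\bigl((a\cdot\nabla)^3c\bigr)\nabla\lambda_0-\int(a\cdot\nabla c)\,\mathcal BE+\mathcal Q_{\rm fp}E'+\sum_jG_j\,\mathcal J[W_jE].
\end{align*}
\item[(c)] Suppose that Assumption \ref{as:M} also holds. Let $\Psi_n$ be normalized eigenvectors and $D_{nl}=\langle\Psi_n,v\Psi_l\rangle$. Then, locally uniformly in $t>0$,
\[
\Jt=2\Bigl(\frac{2\pi}t\Bigr)^{3/2}\eps^{7/2}\Re\sum_{n\ne0}\ \sum_{p:\,\nabla\lambda_{n0}=0}\frac{\ii\,c\,(E(0)\cdot D_{n0})D_{0n}}{\lambda_{n0}^2\,|\det\nabla^2\lambda_{n0}|^{1/2}}\,e^{-\frac{\ii t}\eps\lambda_{n0}-\frac{\ii\pi}4\sgn\nabla^2\lambda_{n0}}+O(\eps^4),
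\]
where $p\in\operatorname{supp}c$ and $\sgn$ denotes the signature.
\end{itemize}
\end{theorem}

\begin{remark}
We compare this with the main theorem of \cite{LYZ}.
\begin{itemize}
\item Under Assumption \ref{as:W} alone, the terms in (b) give $J$ with error $O(\eps^4|\log\eps|)$. This holds pointwise if $m\ge2$, and after averaging in time for every $m$. Under Assumption \ref{as:M} the pointwise error is $O(\eps^{7/2})$ for every $m$, and (c) identifies it.
\item The uniform gaps assumed in \cite{LYZ} cannot hold in case (S), because the $n$-th eigenvalue is $O(n^{2/3})$. That hypothesis amounts to a truncation to finitely many bands.
\item The coefficients in (b) differ from those printed in \cite{LYZ}. For example, $J^{(2)}$ contains $a\otimes a$ in place of $\int_0^tE\otimes E$, and the first two terms of $J^{(3)}$ do not appear there.
\item Nondegeneracy is assumed in \cite{LYZ} for $\lambda_{10}$ only, which is not enough for a pointwise result. Take
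\[
H(p)=\tfrac12(\sigma_1\cos p_1+\sigma_2\sin p_1)\oplus\tfrac1{10}(\cos p_1+\cos p_2+\cos p_3),
\]
with $\lambda_0=-\frac12$, $E=(1,0,0)$ and $\int c=1$. Solving \eqref{eq:U} in a rotating frame gives $J=\frac{\eps^2}{2b}\sin(bt/\eps)E$ with $b=\sqrt{1+\eps^4}$. This also shows that the bound $\Jt=O(\eps^2)$ for $m=0$ is attained.
\end{itemize}
\end{remark}

We turn to the photogalvanic effect. Let
\[
E(t)=\mathcal Ee^{-\ii\Omega t}+\bar{\mathcal E}e^{\ii\Omega t},\qquad\mathcal E\in\C^3,\quad\Omega>0,
\]
and let $J_\delta$ be the full current \eqref{eq:J} in the field $\delta E$, switched on abruptly. Fix $\varphi\in C_c^\infty(0,\infty)$ with $\int\varphi=1$. For $t$ a positive integer multiple of the period $2\pi/\Omega$, define the normalized mean injection rate
\begin{equation}\label{eq:I}
\mathcal I(\eps,\delta,t)=\frac1{2\eps^3\delta^2t}\sum_\pm\int\varphi(s)\bigl(J_{\pm\delta}(s+t)-J_{\pm\delta}(s)\bigr)ds .
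\end{equation}
The sum over signs removes the linear response, and the difference removes periodic terms. Put $\mathcal E_j=W_j\mathcal E$, and define $\gamma_j\ge0$ on $\Sph$ by
\[
\gamma_j(\omega)^2=|\mathcal E_j|^2-|\omega\cdot\mathcal E_j|^2+\ii\,\omega\cdot(\mathcal E_j\times\bar{\mathcal E}_j).
\]
With the Bessel function $\mathsf J_0$, let
\begin{equation}\label{eq:G}
\mathcal G(s)=\frac\pi2\sum_jG_j\int_{\Sph}\int_0^1\gamma_j^2\,\mathsf J_0\Bigl(\frac{us\gamma_j}\Omega\Bigr)\,\omega\,du\,d\omega .
\end{equation}

\begin{theorem}\label{thm:cpge}
Let the model be of type {\rm(S)} or {\rm(F)}, and suppose that Assumption \ref{as:W} holds. For every $s_0>0$ there is $C$ such that, whenever $0<\eps,\delta\le1/C$ and $\delta t\le s_0$,
\begin{equation}\label{eq:cpge}
|\mathcal I(\eps,\delta,t)-\mathcal G(\delta t)|\le C\Bigl(\eps+\frac{\log(2+t)}t\Bigr).
\end{equation}
The function $\mathcal G$ is real analytic, tends to $0$ as $s\to\infty$, and satisfies
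\begin{equation}\label{eq:quant}
\mathcal G(s)=\frac{2\pi^2}3\,\mathcal C\;\ii\,\mathcal E\times\bar{\mathcal E}+O(s^2),\qquad\mathcal C=\sum_j\varsigma_j\,c(p_j)\sgn\det W_j .
\end{equation}

The same holds for the Fermi sea at level $\mu$, provided that every point where $\mu$ is a multiple eigenvalue is a Weyl node of type I, that is, $|\xi\cdot\nabla\bar\lambda(p_j)|<\frac12|W_j\xi|$ for $\xi\ne0$. The sums then run over these nodes with $\varsigma_jc(p_j)=1$, and $\mathcal C$ is an integer.
\end{theorem}

\begin{remark}
In microscopic units the field is $\eps^2\delta E$, the frequency is $\eps\Omega$, the time is $t/\eps$, and the current density is $(2\pi)^{-3}J$. So \eqref{eq:quant} says that the injection tensor is $\frac{\ii\mathcal C}{12\pi}$ times the identity. Its trace $\frac{\ii\mathcal C}{4\pi}$ is the value $\ii\pi\mathcal Ce^3/(2\pi\hbar)^2$ predicted in \cite{dJ}, with $e=\hbar=1$. It is attained along every sequence with $\eps\to0$, $t\to\infty$ and $\delta t\to0$. This window is sharp: if $\mathcal G(0)\neq0$, then $\mathcal G(s)\ne\mathcal G(0)$ outside a discrete set.
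\end{remark}

\section{Multiscale expansion}\label{sec:multi}

On each patch of Section \ref{sec:split} the effective propagator solves
\begin{equation}\label{eq:Ue}
\ii\dot U^e=\bigl(\eps^{-1}H^e(p)+B^e(t,p,\eps)\bigr)U^e,
\end{equation}
where $B^e$ is smooth and $B^e(t,p,0)=a(t)\cdot\Phi_0^*v\Phi_0$. We first treat an arbitrary crossing, and then look more closely at a Weyl node.

\subsection{Occupation times}
For a nonempty $I\subset\{1,\dots,M\}$, let $\Delta_I$ be the simplex of $\tau\in[0,1]^M$ with $\sum\tau_l=1$ and $\tau_l=0$ for $l\notin I$. It carries Lebesgue measure in any $|I|-1$ of its coordinates, or a unit mass if $|I|=1$.

\begin{lemma}\label{lem:occ}
Let $B(t,y)$ be a smooth $M\times M$ matrix. There are smooth matrices $\mathcal K_I(t,y,\tau)$ such that, for all $\xi\in\R^M$, the solution of $\ii\dot U=(\operatorname{diag}\xi+B)U$ with $U(0)=1$ is
\[
U(t)=\sum_I\int_{\Delta_I}e^{-\ii t\,\tau\cdot\xi}\,\mathcal K_I(t,y,\tau)\,d\tau .
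\]
\end{lemma}

\begin{proof}
By Dyson's series, each entry of $U(t)$ is a sum, over words $(l_0,\dots,l_n)$ with prescribed first and last letters, of the terms
\[
(-\ii t)^n\int_{s_i\ge0,\ s_0+\dots+s_n=1}e^{-\ii t\sum_is_i\xi_{l_i}}\prod_{i=1}^nB_{l_il_{i-1}}\bigl(t(s_0+\dots+s_{i-1}),y\bigr)\,ds .
\]
Let $I$ be the set of letters in the word, and let $l\in I$ occur $n_l$ times. Substitute $s_i=\tau_{l_i}\theta_i$, where $\tau\in\Delta_I$ and $\sum_{i:\,l_i=l}\theta_i=1$ for each $l\in I$. The Jacobian is $\prod_l\tau_l^{n_l-1}$, and the exponential becomes $e^{-\ii t\tau\cdot\xi}$.

Integration in $\theta$ leaves a smooth function of $(t,y,\tau)$ which does not depend on $\xi$. The $\theta$-domain has volume $\prod_l1/(n_l-1)!\le1/\lfloor n/M\rfloor!$. So on compact sets the derivatives of this function up to order $L$ are bounded by $C_L^{n+1}/\lfloor n/M\rfloor!$. There are at most $M^{n+1}$ words of length $n+1$. Hence the sum over words with a given $I$ converges in $C^\infty$.
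\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
We use two known results. A \emph{unit} is an analytic function without zeros.
\begin{itemize}
\item[(R)] (Hironaka's theorem, in the form of \cite{At}.) Let $F\not\equiv0$ be real analytic near a point of $\R^n$. There are a neighborhood $O$ of the point, an analytic manifold $\tilde O$ and a proper analytic map $\varpi:\tilde O\to O$ which is an isomorphism over $\{F\ne0\}$. Each point of $\tilde O$ is the center of a chart in which $F\circ\varpi$ is a monomial times a unit.
\item[(D)] (Parusi\'nski and Rond \cite[\S2.2 and \S4]{PR}, refining \cite{KP}.) Let $A$ be a real analytic germ of Hermitian matrices. Let $\Delta_A$ be the first generalized discriminant of its characteristic polynomial that is not identically zero. If $\Delta_A$ is a monomial times a unit, then $A$ is diagonalized by an analytic germ of unitary matrices.
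\end{itemize}
The analytic function $\Delta_A$ is nonzero exactly where the number of distinct eigenvalues is maximal.

Apply (R) to $\Delta_{H^e}$ at $p_*$, and let $x$ be a chart centered at a point $x_0\in\varpi^{-1}(p_*)$. By (D), $H^e\circ\varpi=\operatorname{diag}\xi(x)$ in an analytic orthonormal basis. On each open orthant of the chart, any two entries of $\xi$ are either identical or strictly ordered. So $P^e$ is a constant diagonal matrix there. The Jacobian of $\varpi$ has constant sign there as well.

Apply Lemma \ref{lem:occ} to \eqref{eq:Ue} with parameters $y=(x,\eps)$, and insert the result twice in \eqref{eq:Js}. After a smooth cutoff in $x$, the chart contributes a finite sum of integrals
\begin{equation}\label{eq:osc}
\int_{\text{orthant}\times\Delta_I\times\Delta_{I'}}e^{\ii(t/\eps)S}A(t,\eps,x,\tau,\tau')\,dx\,d\tau\,d\tau',\qquad S=(\tau'-\tau)\cdot\xi(x).
\end{equation}
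The phase is analytic, the amplitude is smooth, and the domain is defined by linear inequalities.

Cover each compact set $\{x_0\}\times\Delta_I\times\Delta_{I'}$ by finitely many of the neighborhoods given by Lemma \ref{lem:osc}, centered at points of this set. Shrink the chart so that they cover the whole domain in \eqref{eq:osc}. Since $\varpi$ is proper, finitely many such charts cover the preimage of a neighborhood of $p_*$. We take this neighborhood as the patch around $p_*$.

Now use partitions of unity, expand $A$ in $\eps$ by Taylor's formula, and apply Lemma \ref{lem:osc} with large parameter $t/\eps$. This gives an expansion of the form \eqref{eq:genF}, whose frequencies are the values of $S$ at the centers. Since $H^e(p_*)$ is scalar and $\sum\tau_l=\sum\tau'_l=1$, all these values are zero. Together with Lemma \ref{lem:tr} this proves (a).

For (b), take the whole spectrum as the group. Then $X=0$ and $\Js=J$. The same argument applies, except that the finitely many values of $S$ at the centers need not vanish.

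For the Fermi sea, sum over the groups that issue from the eigenvalues of $H(p_*)$ not exceeding $\mu$ (in (b), use the whole spectrum again), with $P^e=1_{(-\infty,\mu]}(H^e)$. Section \ref{sec:split} is unchanged. In the analytic basis $P^e$ has diagonal entries $1_{\xi_l(x)\le\mu}$, and each entry adds one analytic inequality to the domain in \eqref{eq:osc}. \qed

\subsection{The two scales at a Weyl node}\label{sec:two}
From now on Assumption \ref{as:W} holds. We choose the patches so that each node $p_j$ lies in only one of them, with $\chi=1$ near $p_j$. On this patch put
\[
q=d(p)/\eps=\rho\omega,\qquad h=1/\rho=\eps/r .
\]
After removing the scalar phase $e^{-\ii t\bar\lambda/\eps}$, the function $f$ solves
\begin{equation}\label{eq:f}
\ii\dot f=\bigl(\tfrac12\rho\,\omega\cdot\sigma+B^e(t,p,\eps)\bigr)f,\qquad f(0)=\tfrac12(1-\varsigma_j\,\omega\cdot\sigma).
\end{equation}

\begin{lemma}\label{lem:two}
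\begin{itemize}
\item[(a)] For bounded $\rho\ge0$, $j^{\rm s}$ is smooth in $(t,\rho,\omega,\eps)$. At $\eps=0$ it equals $\nabla\bar\lambda(p_j)-\frac12\varsigma_jW_j^T\n$, where $\n$ solves \eqref{eq:bloch} with $F=W_jE$.
\item[(b)] Let $\lambda_1$ be the other band of the node. For small $h\ge0$ there are functions $f_0,f_1,A_0,A_1$, smooth in $(t,r,\omega,h)$ up to $r=h=0$, such that
\[
U^eP^e=e^{-\ii t\lambda_0/\eps}f_0+e^{-\ii t\lambda_1/\eps}f_1,\qquad j^{\rm s}=A_0+\Re(e^{\ii t/h}A_1),
\]
and $f_1=O(h^{m+2})$. For $r>0$ and $n<2m+4$, the coefficient of $h^n$ in $A_0$ is $r^nj_n(t,p)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $p=d^{-1}(\eps\rho\omega)$, so \eqref{eq:f} depends smoothly on $(\rho,\omega,\eps)$. At $\eps=0$ the traceless part of its matrix is $\frac12(q+W_ja)\cdot\sigma$. Writing $ff^*=\frac12(1-\varsigma_j\n\cdot\sigma)$ gives \eqref{eq:bloch}. Finally $\Phi^*v(k)\Phi=\nabla H^e(p_j)$ at $\eps=0$.

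(b) Multiply \eqref{eq:f} by $h$ and substitute $p=d^{-1}(r\omega)$ and $\eps=rh$. Corollary \ref{cor:split} applies with $y=(r,\omega)$ and $K_0=\frac12\omega\cdot\sigma$, whose gap is $1$. It gives $f_0$ and $f_1$, the flat term being absorbed in $f_0$. The formula for $j^{\rm s}$ follows, with $A_0=\sum_{i=0,1}\langle\Phi f_i,v(k)\Phi f_i\rangle$.

Let $\tilde\Pi(t)$ be the rank one projection that Lemma \ref{lem:red} associates with $P^e$ in this second reduction. For fixed $r>0$, the projection $\Phi\tilde\Pi\Phi^*$ satisfies \eqref{eq:super}, so it has the Taylor series of $\Pi^\eps$. At $t=0$ we have $\Pi^\eps=P+O(\eps^{m+2})$ and $\Phi=\Phi_0+O(\eps^{m+2})$. Hence the Taylor coefficients in $h$ of $\tilde\Pi(0)-P^e$ vanish below order $m+2$ for $r>0$, and by continuity also for $r=0$. It follows that $f_1=O(h^{m+2})$. Up to a flat term we also have
\[
f_0f_0^*=\tilde\Pi(t)\Tr(\tilde\Pi(0)P^e)=\tilde\Pi(t)\bigl(1-\tfrac12\Tr(\tilde\Pi(0)-P^e)^2\bigr).
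\]
Thus $A_0=\Tr(v(k)\Phi\tilde\Pi\Phi^*)+O(h^{2m+4})$, which proves the last claim.
\end{proof}

\section{Asymptotic expansion of the current}\label{sec:current}

In this section we prove Theorem \ref{thm:weyl}.

\begin{proof}[Proof of (a)]
On a patch without a node, $M=1$ and $j^{\rm s}=\Tr(v(k)\Pi^\eps)$ is smooth in $\eps$.

On the patch of $p_j$, write $\chi c\,dp=b(r\omega)\,r^2dr\,d\omega$. The function $b$ is smooth with compact support, and $b(0)=c(p_j)/|\det W_j|$. Let $\zeta(h)$ be a cutoff with small support, equal to $1$ near $h=0$. By Lemma \ref{lem:two} the integral has three parts.

\emph{The inner part} is $\eps^3\int(1-\zeta(1/\rho))\,b\,j^{\rm s}\rho^2d\rho\,d\omega$. It is smooth in $(t,\eps)$.

\emph{The oscillating part} is
\begin{equation}\label{eq:oscpart}
\eps^3\Re\int e^{\ii t\rho}\,\zeta(1/\rho)\,b(\eps\rho\omega)\,A_1(t,\eps\rho,\omega,1/\rho)\,\rho^2d\rho\,d\omega .
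\end{equation}
We have $\rho\partial_\rho=r\partial_r-h\partial_h$ and $\partial_\eps=\rho\partial_r$. So $\partial_\eps^n\partial_\rho^L$ of the amplitude is $O(\rho^{2+n-L})$, uniformly for $\eps\ge0$, and likewise for its $t$-derivatives. Repeated integration by parts in $\rho$ shows that the integral is smooth in $t>0$ and $\eps\ge0$. Its value at $\eps=0$ is the limit, as $\eta\downarrow0$, of the integral with $\eps=0$ and an extra factor $e^{-\eta\rho}$.

\emph{The outer part} is $\int_0^\infty G(r,\eps/r)\,dr/r$, where $G(r,h)=r^3\zeta(h)\int_{\Sph}bA_0\,d\omega$. By Lemma \ref{lem:corner} it has an expansion in $\eps^n$ and $\eps^n\log(1/\eps)$. The coefficient of $\eps^n\log(1/\eps)$ is that of $r^nh^n$ in $G$, so it vanishes for $n<3$. For $n<2m+4$ it is the coefficient of $r^{-3}$ in $\int_{\Sph}b\,j_n\,d\omega$. Since $g=r$, this is the stated formula for $L^{(n)}$.
\end{proof}

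\begin{proof}[Proof of (b)]
By (a), it suffices to compute $\Js$ up to $o(\eps^3)$. Write $j^{\rm s}=j^{\rm ad}+j^{\rm rem}$ with
\[
j^{\rm ad}=\nabla\lambda_0(k)+\eps^2\mathcal B(k)E+\eps^31_{g(k)>\eps}\mathcal Q(k)E' .
\]
Near $p_j$ we have $R=\varsigma_j(\Pi-P)/r+(H-\lambda_0)^{-1}\Pi^\perp$. By \eqref{eq:polar}, the functions $\nabla\lambda_0=\Tr(vP)$, $r^2\mathcal B$ and $r^3\mathcal Q$ are smooth in $(r,\omega)$. A computation with Pauli matrices gives their values at $r=0$:
\begin{equation}\label{eq:lead}
\begin{gathered}
\nabla\lambda_0=\nabla\bar\lambda(p_j)-\frac{\varsigma_j}2W_j^T\omega,\qquad r^2\mathcal BE=\frac{\varsigma_j}2W_j^T(\omega\times W_jE),\\
r^3\mathcal Q=\frac{\varsigma_j}2W_j^T(1-\omega\otimes\omega)W_j .
\end{gathered}
\end{equation}
Thus $\mathcal B$ is integrable. Since $\int_{\Sph}(1-\omega\otimes\omega)\,d\omega=8\pi/3$, the limit \eqref{eq:fp} exists. In $\int c\,j^{\rm ad}dp$, take $k$ as the variable and expand $c(k-\eps a)$. Up to $o(\eps^3)$ this yields all the terms in (b) except $\sum_jG_j\mathcal J[W_jE]$.

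On patches without a node $j^{\rm rem}=O(\eps^4)$ by \eqref{eq:outer}. Consider the patch of $p_j$. For fixed $q$ we have $d(k)/\eps\to\kappa=q+W_ja$. By Lemma \ref{lem:two}(a) and \eqref{eq:lead}, $j^{\rm rem}$ converges for almost every $q$ to $\frac12\varsigma_jW_j^T$ times the bracket in \eqref{eq:node}, with $F=W_jE$. It remains to pass to the limit in
\[
\eps^{-3}\int\chi c\,j^{\rm rem}dp=\int b(\eps q)\,j^{\rm rem}dq .
\]

For bounded $q$ we have $|j^{\rm rem}|\le C(1+\eps^2/g(k)^2)$. This is bounded in $L^{5/4}_{\rm loc}(dq)$, so Vitali's theorem applies to the inner part. The oscillating part \eqref{eq:oscpart} was treated above. For small $h$, $d(k)/r$ is smooth in $(t,r,\omega,h)$ and equals $\omega$ at $h=0$. Hence $g(k)>\eps$, and $j^{\rm ad}$ is smooth in $(t,r,\omega,h)$. By Lemma \ref{lem:two}(b) and \eqref{eq:outer}, the Taylor coefficients in $h$ of $A_0-j^{\rm ad}$ vanish up to order three. So $|A_0-j^{\rm ad}|\le C|q|^{-4}$, and dominated convergence applies to the outer part.

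The same three estimates at $\eps=0$ show that the limit \eqref{eq:node} exists. The total limit is $G_j\mathcal J[W_jE]$.
\end{proof}

\begin{proof}[Proof of (c)]
By \eqref{eq:Jt}, $\Jt=2\Re\sum_\chi\int\chi c\,\langle v(k)\Phi f,u^\perp\rangle\,dp+O(\eps^4)$.

On a patch without a node, the formula for $P_2$ gives $u^\perp(0)=\ii\eps^2R^2(E(0)\cdot v)\Psi_0+O(\eps^3)$. By Corollary \ref{cor:split} and \eqref{eq:uperp},
\[
\langle v(k)\Phi f,u^\perp\rangle=\eps^2\sum_{n\ne0}e^{-\ii t\lambda_{n0}/\eps}Y_n(t,p,\eps)+O(\eps^4).
\]
Here $Y_n$ is smooth and
\[
Y_n(t,p,0)=\ii\lambda_{n0}^{-2}(E(0)\cdot D_{n0})D_{0n}\exp\Bigl(-\ii\nabla\lambda_{n0}\cdot\int_0^ta\Bigr).
\]
The method of stationary phase gives the stated sum.

On a sufficiently small patch around a node, $u^\perp$ is, up to $O(\eps^4)$, a sum over $n\ne0,1$ of terms $\eps^2e^{-\ii t\lambda_n/\eps}Z_nP^e$ with $Z_n$ smooth. The inner region has volume $O(\eps^3)$ and contributes $O(\eps^5)$. In the outer region we use Lemma \ref{lem:two}(b). The term $f_1$ contributes at most $C\eps^2\int(\eps/r)^2dp=O(\eps^4)$. The term $f_0$ has phase $t\lambda_{n0}/\eps$. Both its amplitude and $\nabla\lambda_{n0}$ have $p$-derivatives of order $L$ bounded by $C_Lr^{-L}$, and $|\nabla\lambda_{n0}|$ is bounded below. Two integrations by parts gain the factor $(\eps/r)^2$, so this term is $O(\eps^4)$ too.
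\end{proof}

\section{The injection current}\label{sec:inj}

We now prove Theorem \ref{thm:cpge}. In this section $t$ is the final time in \eqref{eq:I}, and the running time is $\tau\in[0,Ct]$. Constants may depend on $s_0$, but not on $\eps$, $\delta$, $t$ or $p$. We use $t\ge2\pi/\Omega$ and $\delta t\le s_0$ without comment. The superscript $\ev$ denotes the even part in $\delta$, and ``periodic'' means $2\pi/\Omega$-periodic in $\tau$. Periodic terms do not contribute to \eqref{eq:I}.

\subsection{Reduction to two bands}
Apply Lemma \ref{lem:red} with $y=(p,\delta)$. The coefficients $X_n$ are periodic and vanish at $\delta=0$. The part of \eqref{eq:ric} linear in $\delta$ is
\[
\ii\eps\dot X^{(1)}=\mathcal SX^{(1)}+\eps\,\Pi^\perp(a\cdot v)\Pi .
\]
It has an exact periodic solution, smooth in $\eps$, because $a$ has only the frequencies $0,\pm\Omega$, and $\mathcal S$, $\mathcal S\pm\eps\Omega$ are invertible. We may therefore take $X=\delta X^{(1)}+\delta^2X^{(2)}$, where $X^{(2)}$ is a periodic Borel sum of the remaining terms. Then $\Phi$ and $K^e$ are periodic, $\mathcal R=O(\delta^2\eps^\infty)$, and $X(0)$ is $\eps^2\delta$ times a smooth function.

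By \eqref{eq:Jt}, \eqref{eq:uperp} and two applications of \eqref{eq:ibp}, each of the two time averages of $\Jt$ that enter \eqref{eq:I} has the form
\[
\eps^4\delta\,\Re\sum_\chi\iint\chi c\,\langle U(\tau)ZP^e,Y(\tau)f(\tau)\rangle\,d\tau\,dp+O(\eps^4\delta^2t).
\]
Here $Z:\C^M\to\mathcal D$ and $Y:\C^M\to\mathcal H$ are bounded together with their $\delta$-derivatives, and $Y$ is supported in a time interval of fixed length. By Duhamel's formula, $U(\tau)Z$ and $f(\tau)$ differ from their values at $\delta=0$ by $O(\delta t)$. So the even part is $O(\eps^4\delta^2t)$, and $\Jt$ contributes $O(\eps)$ to $\mathcal I$.

On a patch without a node $ff^*=1$, so $j^{\rm s}$ is periodic. Only the node patches remain.

The preceding estimates are pointwise in $p$, so they also cover the Fermi sea. Near any $p_*$ its projection is a sum of terms of three kinds:
\begin{itemize}
\item projections $\Pi$ of full groups below $\mu$;
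\item $1_{\lambda\le\mu}$ times the projection of a simple band $\lambda$;
\item the projection of the lower band of a node at energy $\mu$, by the type I condition.
\end{itemize}
For the first two kinds $ff^*=1$ and the slow part is periodic. The third is a node patch with $c=1$ and $\varsigma_j=1$.

On the patch of $p_j$, let $\frac12(W(p)\xi)\cdot\sigma$ be the traceless part of $\Phi_0^*(\xi\cdot v)\Phi_0$, so that $W(p_j)=W_j$. Since $X=O(\eps\delta)$ and $\Pi X=0$,
\[
K^e=H^e+\eps\delta\,a\cdot\Phi_0^*v\Phi_0+O(\eps^2\delta^2).
\]
Let $\tilde a$ be the primitive of $E$ with mean zero, so that $a=\tilde a-\tilde a(0)$. We now use the shifted variable
\[
q=\rho\omega=\eps^{-1}d(p)-\delta W(p)\tilde a(0),
\]
and put $A(\tau)=W(d^{-1}(\eps q))\tilde a(\tau)$. Even parts are taken at fixed $q$. Note that $\eps\rho\le C$ on the patch. Writing $ff^*=\frac12(1-\varsigma_j\n\cdot\sigma)$, we get
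\begin{equation}\label{eq:n}
\dot\n=\kappa\times\n,\qquad\kappa=q+\delta A(\tau)+O(\eps\delta^2).
\end{equation}
The last term is $\eps\delta^2$ times a periodic function with bounded derivatives in $\tau$ and $\delta$. The initial value $\n(0)$ is the direction of $d(p)/\eps=q+\delta A(0)+O(\eps\delta^2)$. With $\perp$ denoting the part orthogonal to $\omega$, it follows that for all $\rho>0$
\begin{equation}\label{eq:n0}
\n(0)=\omega+O(\delta/\rho),\qquad\n(0)=\omega+\delta A_\perp(0)/\rho+O(\delta^2/\rho^2).
\end{equation}
Up to a periodic term, the patch contributes
\begin{equation}\label{eq:Gn}
-\frac{\eps^3}2\int G(\tau,\eps q,\eps,\delta)\,\n(\tau,q)\,dq
\end{equation}
to $\Js$. The matrix $G$ is smooth, periodic and compactly supported in its second argument, and $G(\tau,0,0,0)=G_j$.

\subsection{The transverse component}
Put $w=\min\bigl(t,1/\operatorname{dist}(\rho,\Omega\mathbb Z)\bigr)$. It is bounded below, and its integral over any $\rho$-interval of length $\Omega$ is $O(\log(2+t))$. For a bounded periodic $b$, summing a geometric series gives $|\int_0^\tau e^{-\ii\rho s}b\,ds|\le Cw\|b\|_\infty$. An integration by parts then gives
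\begin{equation}\label{eq:bv}
\Bigl|\int_0^\tau e^{-\ii\rho s}b(s)y(s)\,ds\Bigr|\le Cw\|b\|_\infty\bigl(\|y\|_{L^\infty(0,\tau)}+\|\dot y\|_{L^1(0,\tau)}\bigr).
\end{equation}
We claim that for all $\rho>0$
\begin{equation}\label{eq:trans}
|\n_\perp^\ev|\le C\delta^2(w+\rho^{-2}+\eps t).
\end{equation}

Dropping the last term of $\kappa$ in \eqref{eq:n} changes $\n$ by $O(\eps\delta^2t)$, so we may drop it. Identify $\omega^\perp$ with $\C$ so that $\omega\times$ is multiplication by $\ii$. The function $\Theta=\int_0^\tau\omega\cdot A$ is periodic. Write $\n=z\omega+e^{\ii\delta\Theta}\eta$. Then
\begin{equation}\label{eq:etaz}
\dot\eta=\ii\rho\eta-\ii\delta z\beta,\qquad\dot z=\delta\Im(\bar\beta\eta),\qquad\beta=e^{-\ii\delta\Theta}A_\perp .
\end{equation}
This real linear system preserves $|\eta|^2+z^2$. Since $\|\dot z\|_{L^1}\le C$, Duhamel's formula with \eqref{eq:n0} and \eqref{eq:bv} gives $|\eta|\le C\delta(w+\rho^{-1})$.

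Let the subscripts $\pm$ refer to $\pm\delta$, and put $\eta_*=\eta_++\eta_-$ and $z_*=z_+-z_-$. Then
\begin{align*}
\dot\eta_*&=\ii\rho\eta_*-\ii\delta z_*\beta_+-\ii\delta z_-(\beta_+-\beta_-),\\
\dot z_*&=\delta\Im(\bar\beta_+\eta_*)-\delta\Im\bigl((\bar\beta_+-\bar\beta_-)\eta_-\bigr).
\end{align*}
This is \eqref{eq:etaz} with a source $O(\delta^2)$, and the initial values are $O(\delta^2\rho^{-2})$. Hence $|\eta_*|+|z_*|\le C\delta^2(t+\rho^{-2})$. The second equation gives the same bound for $\|\dot z_*\|_{L^1}$. Now apply \eqref{eq:bv} to the first equation, using $w\le t$:
\[
|\eta_*|\le C\delta^2\rho^{-2}+C\delta w\bigl(\delta^2(t+\rho^{-2})+\delta\bigr)\le C\delta^2(w+\rho^{-2}).
\]
Since $2\n_\perp^\ev=\eta_*+O(\delta|\eta_+|+\delta|\eta_-|)$, this proves \eqref{eq:trans}.

\subsection{The resonant region}
Let $\rho\le2\Omega$, and write $A_\perp=\alpha e^{\ii\Omega\tau}+\tilde\alpha e^{-\ii\Omega\tau}$. In a positive orthonormal basis whose third vector is $\omega$, we have $\Omega|\alpha|=|(\mathcal E_j)_1-\ii(\mathcal E_j)_2|+O(\eps)$. Thus $\Omega^2|\alpha|^2=\gamma_j(\omega)^2+O(\eps)$.

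Let $(\eta_0,z_0)$ solve \eqref{eq:etaz} with $\beta$ replaced by $\alpha e^{\ii\Omega\tau}$ and with initial value $(0,1)$. In a rotating frame this system has constant coefficients. With $x=\rho-\Omega$ we get Rabi's formula
\[
1-z_0=\delta^2|\alpha|^2\tau^2\,\phi\bigl(\tau^2(\delta^2|\alpha|^2+x^2)\bigr),\qquad\phi(y)=\frac{1-\cos\sqrt y}y .
\]
Since $|\phi|+|\phi'|\le C/(1+y)$, both $1-z_0$ and its derivative with respect to $|\alpha|^2$ are bounded by $C\delta^2\min(t,1/|x|)^2$.

Differentiation shows that the corrected variables
\[
\eta-\frac{\delta z\,\tilde\alpha e^{-\ii\Omega\tau}}{\rho+\Omega},\qquad z+\frac{\delta\Re\bigl(\bar{\tilde\alpha}e^{\ii\Omega\tau}\eta\bigr)}{\rho+\Omega}
\]
solve the system for $(\eta_0,z_0)$ with a source $O(\delta^2)$. Hence $|(\eta,z)-(\eta_0,z_0)|\le C\delta/\rho$. For a unit vector, $2(1-z)=|(\eta,z)-(0,1)|^2$. It follows that
\[
|\n-\omega|\le C\delta(w+\rho^{-1}),\qquad|z-z_0|\le C\delta^2(w\rho^{-1}+\rho^{-2}).
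\]
The first bound is unaffected by the term dropped from $\kappa$, because $\eps\delta^2t\le C\delta$.

In \eqref{eq:Gn} we may replace $\n$ by $\n-\omega$, since $G\omega$ is periodic. With \eqref{eq:trans} we find
\[
\bigl(G(\n-\omega)\bigr)^\ev=-(1-z_0)\bigl(G_j+O(\eps)\bigr)\omega+O\bigl(\delta^2(w\rho^{-1}+\rho^{-2}+\eps t)\bigr).
\]
The integral of the last term over $|q|\le2\Omega$ is $O(\mathfrak e)$, where
\[
\mathfrak e=\delta^2\bigl(\log(2+t)+\eps t\bigr).
\]
In $\int_0^{2\Omega}(1-z_0)\rho^2d\rho$, replace $|\alpha|$ by $\gamma_j/\Omega$, then $\rho^2$ by $\Omega^2$, and then the range of $x$ by $\R$. By the bounds on $1-z_0$, each step costs $O(\mathfrak e)$. Finally,
\[
\int_\R\frac{1-\cos(\tau\sqrt{b^2+x^2})}{b^2+x^2}\,dx=\pi\int_0^\tau\mathsf J_0(bs)\,ds,
\]
since both sides have the Laplace transform $\pi/(u\sqrt{u^2+b^2})$ at $u>0$.

So, up to periodic terms, the resonant region contributes
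\[
\frac\pi2\eps^3\delta^2G_j\int_{\Sph}\gamma_j^2\int_0^\tau\mathsf J_0\Bigl(\frac{\delta\gamma_js}\Omega\Bigr)ds\;\omega\,d\omega+O(\eps^3\mathfrak e)
\]
to the even part of \eqref{eq:Gn}. Since $|\mathsf J_0|\le1$, shifting $\tau$ by a bounded amount changes this by $O(\eps^3\delta^2)$. Inserting it in \eqref{eq:I} and summing over $j$ gives $\mathcal G(\delta t)$, with the error stated in \eqref{eq:cpge}.

\subsection{The nonresonant region}
It remains to show that $\rho\ge2\Omega$ contributes only to the error. Here $|\kappa|\ge\rho/2$. Put $\tilde\n=\n-\hat\kappa$. Using $\eps\le C/\rho$, we have
\[
\partial_\tau\tilde\n=\kappa\times\tilde\n-\partial_\tau\hat\kappa,\qquad\partial_\tau\hat\kappa=\delta\dot A_\perp/\rho+O(\delta^2\rho^{-2}),\qquad\tilde\n(0)=O(\delta^2\rho^{-2}).
\]
The equation $\dot y=q\times y-\dot A_\perp/\rho$ has a periodic solution $y=O(\rho^{-2})$ orthogonal to $q$. The difference $\tilde\n-\delta y$ rotates about $\kappa$ with a source $O(\delta^2\rho^{-2})$. This gives the first of the bounds
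\begin{equation}\label{eq:nt}
|\tilde\n|\le C\delta\rho^{-2},\qquad|\tilde\n^\ev|\le C\delta^2(w+\eps t).
\end{equation}
The first bound implies $|\n-\omega|\le C\delta$, so $\omega\cdot\n=1+O(\delta^2)$. The second then follows from \eqref{eq:trans} and $\hat\kappa^\ev=\omega+O(\delta^2)$.

In \eqref{eq:Gn} we may replace $\n$ by $\tilde\n$, since $G\hat\kappa$ is periodic. Let $b_0(\tau)$ be a row of $\varphi(\tau-t)G$ or of $\varphi(\tau)G$, and define
\[
g_l=\kappa\times b_l/|\kappa|^2,\qquad b_{l+1}=-\dot g_l .
\]
Then $b_l$ and $\partial_\delta b_l$ are $O(\rho^{-l})$. We have $b_l=(b_l\cdot\hat\kappa)\hat\kappa-\kappa\times g_l$ and $\hat\kappa\cdot\tilde\n=-\frac12|\tilde\n|^2$. The equation for $\tilde\n$ therefore gives
\[
\int b_l\cdot\tilde\n\,d\tau=\int g_l\cdot\partial_\tau\hat\kappa\,d\tau-\frac12\int(b_l\cdot\hat\kappa)|\tilde\n|^2d\tau+\int b_{l+1}\cdot\tilde\n\,d\tau .
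\]
Apply this for $l=0,1,2,3$. The terms with $\partial_\tau\hat\kappa$ are the same for both choices of $b_0$, by periodicity, so they cancel in \eqref{eq:I}. By \eqref{eq:nt}, the even parts of the other terms are $O(\delta^2\rho^{-4}(w+\eps t))$. The integral of this bound over $|q|\ge2\Omega$ is $O(\mathfrak e)$. This proves \eqref{eq:cpge}.

Analyticity and decay of $\mathcal G$ follow from \eqref{eq:G} and dominated convergence. Finally, $\mathsf J_0(s)=1+O(s^2)$, and
\[
\int_{\Sph}\gamma_j^2\,\omega\,d\omega=\frac{4\pi}3\,\ii\,\mathcal E_j\times\bar{\mathcal E}_j,\qquad W_j^T(W_j\mathcal E\times W_j\bar{\mathcal E})=(\det W_j)\,\mathcal E\times\bar{\mathcal E}.
\]
This gives \eqref{eq:quant} and completes the proof of Theorem \ref{thm:cpge}. \qed

\section{Conclusion}

Apart from the switching transient, the current of Bloch electrons in a uniform field has a complete semiclassical expansion whatever the band crossings are. Weyl nodes produce integer powers and a single logarithm. Their injection current is quantized for $1\ll t\ll1/\delta$, uniformly as the frequency tends to zero.

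Two questions are not settled here. For an abruptly switched Schr\"odinger operator the transient involves infinitely many bands. It can exceed $\eps^3$ by Proposition \ref{prop:mathieu}, and we do not know whether it is $O(\eps^{7/2})$ for generic $V$. Also, Theorem \ref{thm:cpge} does not cover $\delta t\to\infty$, where multiphoton resonances eventually have to be taken into account.

\appendix

\section{Two lemmas on integrals}

The first lemma is classical; see \cite[Chapters 6 and 7]{AGV}. We recall the proof in order to cover domains with corners.

\begin{lemma}\label{lem:osc}
Let $S,g_1,\dots,g_L$ be real analytic near $x_0\in\R^n$, and let $D=\{g_1\ge0,\dots,g_L\ge0\}$. There are a neighborhood $O$ of $x_0$ and an integer $\ell\ge1$ such that, for $A\in C_c^\infty(O)$ and $\xi\to+\infty$,
\[
\int_De^{\ii\xi S}A\,dx\sim e^{\ii\xi S(x_0)}\sum_{\alpha\in\N/\ell}\ \sum_{l<n}C_{\alpha l}(A)\,\xi^{-\alpha}(\log\xi)^l .
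\]
Each coefficient is linear in $A$. For $A$ supported in a fixed compact set, each coefficient and each remainder constant is bounded by a $C^N$ norm of $A$.
\end{lemma}

\begin{proof}
We may assume $S(x_0)=0$, $S\not\equiv0$ and $g_i\not\equiv0$. Apply (R) to $S\prod g_i$. In a chart centered over $x_0$ every factor is a monomial times a unit. Since $S$ vanishes at the center, its unit can be absorbed in a coordinate, so that $S=\pm y^\beta$ with $\beta\ne0$. Up to a null set the preimage of $D$ is a union of orthants, and the Jacobian has constant sign on each of them. Finitely many such charts cover the preimage of a neighborhood $O$.

It therefore suffices to expand
\[
\int_{y>0}e^{\pm\ii\xi y^\beta}A\,dy=\frac1{2\pi\ii}\int_{\Re z=z_0}\Gamma(z)e^{\pm\ii\pi z/2}\xi^{-z}Z(z)\,dz,\qquad Z(z)=\int_{y>0}y^{-z\beta}A\,dy .
\]
Here $z_0>0$ is small and $\Gamma(z)$ is Euler's function. Integration by parts in $y$ continues $Z$ meromorphically. Its poles have order at most $n$ and lie at the points $j/\beta_i$ with $j\ge1$ and $\beta_i\ne0$. It also shows that $Z$ decays faster than any power in vertical strips. This justifies the displayed formula, as a boundary value of the Mellin representation of $e^{-u}$ in $\Re u>0$. Moving the contour to the right gives the expansion and the bounds.
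\end{proof}

The second lemma is a special case of the singular asymptotics lemma of \cite{BS}.

\begin{lemma}\label{lem:corner}
Let $G\in C_c^\infty([0,\infty)^2)$ depend smoothly on parameters. Let $\beta_n$ be the coefficient of $r^nh^n$ in its Taylor series at the origin. Then there are smooth functions $\alpha_n$ of the parameters such that, locally uniformly,
\[
I[G]:=\int_0^\infty G\Bigl(r,\frac\eps r\Bigr)\frac{dr}r\sim\sum_{n\ge0}\eps^n\Bigl(\alpha_n+\beta_n\log\frac1\eps\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a cutoff equal to $1$ near $0$. For $G=b(r)\zeta(h)$ we have $\eps\partial_\eps I[G]=\int b(\eps/h)\zeta'(h)\,dh$. This is smooth in $\eps\ge0$ and equals $-b(0)$ at $\eps=0$. So $I[G]-b(0)\log(1/\eps)$ is smooth. The same holds with $r$ and $h$ exchanged. In general,
\[
G=G(r,0)\zeta(h)+\zeta(r)G(0,h)-G(0,0)\zeta(r)\zeta(h)+rh\,G_1
\]
with $G_1\in C_c^\infty([0,\infty)^2)$. Hence $I[G]-\beta_0\log(1/\eps)-\eps I[G_1]$ is smooth. The coefficient of $r^nh^n$ in $G_1$ is $\beta_{n+1}$, and $I[G_1]=O(|\log\eps|)$. The lemma follows by iteration.
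\end{proof}

\section{Proof of Proposition \ref{prop:mathieu}}

Let $L(p_1)=\frac12(-\ii\partial_z+p_1)^2+\cos z$ on $\R/2\pi\mathbb Z$. By Ince's theorem \cite[\S28.5]{DLMF}, the periodic and antiperiodic eigenvalues of Mathieu's equation are simple. So the eigenvalues $\mu_0<\mu_1<\cdots$ of $L(p_1)$ are simple for all $p_1$. They are analytic and even in $p_1$. Let $\Psi_l$ be normalized eigenfunctions, smooth in $p_1$, and put $D_l=\langle\Psi_l,v\Psi_0\rangle$ with $v=-\ii\partial_z+p_1$.

For $|p|\le\frac13$ the band $\lambda_0=\mu_0(p_1)+\frac12(p_2^2+p_3^2)$ is simple. Up to a scalar phase its evolution is generated by $L(p_1+\eps t)$. So the first component $J_1$ of the current can be computed by applying Section \ref{sec:eff} to $L$.

\emph{Step 1: $D_l(0)\ne0$ for infinitely many $l$.}
Take $p_1=0$, and put $\Psi=\Psi_0>0$, $u=\cos z-\mu_0$ and $T=L-\mu_0$. If the claim fails, a nonzero polynomial in $T$ annihilates $\Psi'$. From $\Psi''=2u\Psi$ we get
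\[
T(A\Psi+B\Psi')=\bigl(-\tfrac12A''-2uB'-u'B\bigr)\Psi-\bigl(A'+\tfrac12B''\bigr)\Psi' .
\]
For trigonometric polynomials let $\deg$ be the highest power of $e^{\ii z}$. Give $(A,B)$ the weight $\max(2\deg A,2\deg B+1)$. The formula shows that $T$ raises any positive weight by exactly one. Starting from $(0,1)$, we conclude that $A\Psi+B\Psi'=0$ for some $(A,B)\ne(0,0)$.

Then $y=\Psi'/\Psi$ is a rational function of $e^{\ii z}$, and $y'+y^2=2u$. At $e^{\ii z}=\infty$ the left side is bounded or has a pole of even order, while the right side has a simple pole. This is a contradiction.

\emph{Step 2: one frequency.}
Fix $l\ge1$ with $D_l(0)\ne0$. Put $\nu=\mu_l(0)-\mu_0(0)$ and $I_{l,\eps}(c)=\int\varphi\,e^{\ii\nu t/\eps}J_1\,dt$. Let $c\ge0$ satisfy $c(0)>0$, and let its support be so small that $L-\mu_0\pm\nu$ is invertible on $\Psi_l^\perp$ there.

The slow part is smooth in $(t,\eps)$, so it contributes $O(\eps^\infty)$. Put $\vartheta_n=t\mu_n/\eps+t^2\mu_n'/2$. Lemma \ref{lem:red} and \eqref{eq:inter}, applied to $\mu_0$ and to $\mu_l$, give
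\[
\Phi f=e^{-\ii\vartheta_0}\Psi_0+O(\eps),\qquad\langle\Psi_l,u^\perp\rangle=\frac{\ii\eps^2D_l\,e^{-\ii\vartheta_l}}{(\mu_l-\mu_0)^2}+O(\eps^3).
\]
Write $v\Psi_0=D_l\Psi_l+Y$. For either sign, $Y=(L-\mu_0\pm\nu)Z_\pm$ with $Z_\pm$ bounded in the domain of $L$. Since $u^\perp=O(\eps^2)$, one integration by parts in $t$ shows that $Y$ contributes $O(\eps^3)$. By \eqref{eq:Jt},
\[
I_{l,\eps}(c)=\ii\eps^2\iint\varphi\,c\,\frac{|D_l|^2}{(\mu_l-\mu_0)^2}\,e^{\ii\nu t/\eps-\ii(\vartheta_l-\vartheta_0)}\,dp\,dt+O(\eps^3).
\]
The conjugate term has been dropped because its phase is nonstationary in $t$.

The even analytic function $\mu_l-\mu_0-\nu$ either vanishes identically or has a zero of some order $2n\ge2$ at $p_1=0$. In the first case the double integral is a positive constant. In the second, for small enough support, stationary phase in $p_1$ shows that it is asymptotic to a nonzero multiple of $\eps^{1/(2n)}$. In both cases $\eps^{-3}I_{l,\eps}(c)$ is unbounded as $\eps\to0$.

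\emph{Step 3: infinitely many frequencies.}
The maps $c\mapsto\eps^{-3}I_{l,\eps}(c)$ are linear and continuous on the Fr\'echet space of real smooth functions supported in $|p|\le\frac14$. For each $l$ as in Step 2, the Banach--Steinhaus theorem shows that they are bounded in $\eps$ only for $c$ in a meager set. Choose $c$ outside the union of these sets. Write it as the difference of two nonnegative smooth functions supported in $|p|\le\frac13$. For one of the two, $\eps^{-3}I_{l,\eps}$ is unbounded for infinitely many $l$.

An expansion \eqref{eq:genF} would make $I_{l,\eps}=O(\eps^\infty)$ whenever $-\nu\notin\mathcal N$. The bound $\Jt=O(\eps^3)$ would make $I_{l,\eps}=O(\eps^3)$ for every $l$. Both are therefore false. \qed

\end{document}
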